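# Lepton flavor violation from SUSY with split scalar generations: bounds for either sneutrino hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract:** A scan of the supersymmetric seesaw with a split third generation (NUHM3) found that lepton flavor violation depends strongly on whether the sneutrino hierarchy is normal (NSH) or inverted (ISH), and that natural SUSY with an NSH is excluded. We solve this model analytically for one dominant neutrino Yukawa coupling of any flavor direction and any splitting of the third generation. The $\mu\to e\gamma$ amplitude equals the $e\mu$ element of the inverse slepton mass matrix times an explicitly bounded loop factor. It is smooth across the NSH–ISH boundary, and no cancellation favors the ISH. For CKM-like mixing, natural SUSY with an NSH is not excluded: a representative spectrum lies several hundred times below the MEG II limit. The rate also does not vanish when the first two generations decouple. We find its limiting value, a lower bound, and a sharp mass-independent bound on $\mathrm{BF}(\tau\to\mu\gamma)/\mathrm{BF}(\mu\to e\gamma)$. An upper bound on $\mu\to e$ conversion shows that Mu2e cannot cover the whole PMNS-like scenario.

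## 1 Introduction

Supersymmetry (SUSY) keeps the Higgs mass stable in the presence of the heavy neutrinos of the seesaw mechanism, and this motivation has survived the null searches at the LHC. The heavy neutrinos also leave a trace at low energy. Their Yukawa couplings mix the slepton flavors during renormalization group (RG) running, which induces lepton flavor violation (LFV) [1, 2].

MEG II now requires $\mathrm{BF}(\mu\to e\gamma)<1.5\times10^{-13}$ [3] and aims at $6\times10^{-14}$. Mu2e and COMET aim at a conversion rate of $6\times10^{-17}$ in aluminum [4]. Belle requires $\mathrm{BF}(\tau\to\mu\gamma)<4.2\times10^{-8}$ [5]. All of these figures are at 90% CL.

Electroweak naturalness, $\Delta_{\rm EW}\le30$ [6], demands a higgsino mass $\bar\mu\lesssim360$ GeV. It allows the first two scalar generations to be much heavier than the third. This motivates the NUHM3 model, in which $m_0(1,2)\ne m_0(3)$. Baer, Barger and Serce [7] scanned its seesaw extension for the CKM-like and PMNS-like Yukawa mixings of Ref. [8]. They reported that:

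1. natural SUSY with an NSH is excluded for both mixings, with a sharp drop in rate on passing to the ISH;
2. the CKM-like ISH appears to lie below all projected sensitivities;
3. Mu2e, with a titanium upgrade, would cover the whole PMNS-like scenario.

Han *et al.* [9] later scanned the same model in connection with the muon $g-2$. They found that the rate is governed by $m_0(1,2)$ and is well described by one mass insertion. Their analytic slepton mass matrix assumes $m_0(1,2)\simeq m_0(3)$.

Several of our ingredients are known. The RG rotation of the charged-lepton basis is discussed in Ref. [10], and the use of divided differences for mass insertions in Ref. [11]. Flavor violation through a light third generation, with tree-level misalignment, was studied in Refs. [12, 13]. Double insertions were used to relate muon and tau decays in Ref. [14]. The interplay of dipole and non-dipole amplitudes for heavy sleptons is described in Ref. [15].

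In this paper we replace the scans by a closed formula and by inequalities that hold throughout a stated parameter range. These show that finding 1 fails for CKM-like mixing and that finding 3 fails. They turn finding 2 into a bound for first-generation sleptons above 10 TeV. They also give a lower bound on $\mu\to e\gamma$ and an upper bound on $\tau\to\mu\gamma$ that survive the decoupling of the first two generations. All numbers are evaluations of closed expressions; no spectrum code was run.

Sec. 2 derives the slepton mass matrix and Sec. 3 the amplitudes. The bounds are presented in Sec. 4 and summarized in Sec. 5. The appendices prove the required properties of the loop functions.

## 2 Seesaw mechanism with split generations

The lepton superpotential contains

$$
\hat E^c\,{\bf f}_e\hat L\hat H_d+\hat N^c\,{\bf f}_\nu\hat L\hat H_u+\tfrac12\hat N^c{\bf M}_N\hat N^c .
$$

At $m_{\rm GUT}$ we take ${\bf f}_e$, ${\bf M}_N$ and the soft masses to be diagonal. The soft masses are $m_{0i}=m_0(1,2)$ for $i=1,2$ and $m_{03}=m_0(3)$. The trilinear terms are $A_0$ times the Yukawa matrices. With $K={\bf f}_\nu^\dagger{\bf f}_\nu$, the neutrino terms in the RG equations are [2]

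$$
16\pi^2\frac{dm_L^2}{d\ln Q}\supset\{m_L^2,K\}+2{\bf f}_\nu^\dagger m_N^2{\bf f}_\nu+2(m_{H_u}^2+A_0^2)K,\qquad
16\pi^2\frac{d{\bf f}_e}{d\ln Q}\supset{\bf f}_eK. \tag{1}
$$

Let $h_i$ be the eigenvalues of ${\bf f}_e^\dagger{\bf f}_e$, and define

$$
K^{(k)}_{ij}=\frac{({\bf f}_\nu)^*_{ki}({\bf f}_\nu)_{kj}}{16\pi^2}\ln\frac{m_{\rm GUT}}{M_{N_k}} .
$$

At leading logarithmic order, the off-diagonal entries become

$$
(m_L^2)_{ij}=-\sum_kK^{(k)}_{ij}\big(m_{0i}^2+m_{0j}^2+2m_{0k}^2+2m_{H_u}^2+2A_0^2\big),\qquad
({\bf f}_e^\dagger{\bf f}_e)_{ij}=-(h_i+h_j)\sum_kK^{(k)}_{ij}.
$$

Returning to the lepton mass basis requires a rotation by $\theta_{ij}=({\bf f}_e^\dagger{\bf f}_e)_{ij}/(h_j-h_i)$. This adds $(m_{0i}^2-m_{0j}^2)\theta_{ij}$ to $(m_L^2)_{ij}$, a term that is absent in universal models. The sum is

$$
(m_L^2)_{ij}=-2\sum_kK^{(k)}_{ij}\left[\frac{m_{0i}^2h_j-m_{0j}^2h_i}{h_j-h_i}+m_{0k}^2+m_{H_u}^2+A_0^2\right]. \tag{2}
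$$

Up to corrections of order $m_\mu^2/m_\tau^2$, the fraction equals $m_0^2(1,2)$ for all three pairs, **including $e\tau$ and $\mu\tau$**.

We now let the third row of ${\bf f}_\nu$ dominate and write $({\bf f}_\nu)_{3i}=y\,v_i^*$, where $v$ is a unit vector. The weak-scale mass matrix is then

$$
m_L^2=\mathrm{diag}(m_1^2,m_1^2,c)-\Delta\,vv^\dagger,\qquad
\Delta=\epsilon\,(m_1^2+X),\qquad
\epsilon=\frac{y^2}{8\pi^2}\ln\frac{m_{\rm GUT}}{M_{N_3}}. \tag{3}
$$

Here $m_1$ is the first-generation left slepton mass, $c$ collects the flavor-diagonal third-generation terms, and

$$
X=m_0^2(3)+m_{H_u}^2+A_0^2-\big[m_1^2-m_0^2(1,2)\big].
$$

The bracket is the flavor-blind running, about $0.5\,m_{1/2}^2$. We assume $X\ge0$, as is the case in natural SUSY.

The form of Eq. (3) holds beyond leading order. Without the small Yukawa couplings, rephasing the doublet orthogonal to both $v$ and the $\tau$ direction is an exact symmetry. Hence $m_L^2$ consists of one eigenvalue $m_1^2$ and a $2\times2$ block. Higher loops, thresholds and the tau Yukawa coupling can only renormalize $m_1^2$, $c$, $\Delta$ and $v$.

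We keep $v$ general and illustrate the results with two scenarios:

- **Scenario #1 (CKM-like):** $|v_i|=|V_{ti}|$, so $|v_ev_\mu|\simeq3.5\times10^{-4}$. The charm-like coupling, which we drop, changes the $e\mu$ entry by a few percent.
- **Scenario #2 (PMNS-like):** $|v_i|^2=|U_{i3}|^2\simeq(0.022,\,0.54,\,0.44)$.

For $m_{\rm GUT}=2.4\times10^{16}$ GeV and $M_{N_3}=10^{14}$ GeV, as in Ref. [7], the couplings $y=0.5$ and $0.6$ give $\epsilon\simeq0.0175$ and $0.025$.

One eigenvalue of Eq. (3) is $m_1^2$. Call the others $m_2^2$ and $m_3^2$, with $m_3$ the larger if $c\ge m_1^2$ (NSH) and the smaller if $c<m_1^2$ (ISH). Eigenvalue interlacing and the trace give

$$
\delta\equiv c-m_3^2\in[0,\Delta],\qquad m_2^2=m_1^2-\Delta+\delta,\qquad
\delta\ge\Delta|v_\tau|^2\ \ \text{(ISH)}. \tag{4}
$$

The last inequality holds because the lowest eigenvalue cannot exceed $(m_L^2)_{\tau\tau}$.

## 3 Lepton flavor violation and observables

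We keep the one-loop diagrams containing left sleptons, at lowest order in electroweak gaugino–higgsino mixing. The inequalities below are exact statements about the amplitudes so defined.

The omitted terms are Higgs penguins, QED running (about $-8\%$ in the dipole amplitude), and the bino diagram with left–right mixing. We estimate that the last of these shifts the loop factors $G_n$ below by about $\tan^2\theta_W\,M_1|\bar\mu\tan\beta-A_0|/m_{\tilde e_R}^2$. In our examples this is $0.1$ or less, while $G_n$ is of order 10. We estimate the leading-log value of $\Delta$ to be accurate to about 20%.

### 3.1 $\mu\to e\gamma$

The amplitude is an element of a matrix function $F(m_L^2)$:

$$
\mathrm{BF}(\mu\to e\gamma)=\frac{48\pi^3\alpha}{G_F^2}\left(\frac{g^2}{32\pi^2}\right)^2|F_{e\mu}|^2
=1.35\times10^{-7}\ {\rm TeV}^4\,|F_{e\mu}|^2, \tag{5}
$$

where we used $g^2=0.41$. The function has the form $F(z)=\int_0^\infty dt\,w(t)/(t+z)$, with $t$ the squared Euclidean loop momentum. We describe it by the dimensionless factors

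$$
G_n(z)=\frac{(-1)^{n-1}z^n}{(n-1)!}F^{(n-1)}(z)=T_n(z)-B_n(z). \tag{6}
$$

The part $T_n$ grows linearly with $\tan\beta$, while $B_n$ is independent of it. Both are given in Appendix A.

Eq. (3) is a rank-one perturbation of a diagonal matrix. The Sherman–Morrison formula therefore gives the resolvent $R=(t+m_L^2)^{-1}$ exactly:

$$
R_{e\mu}=\frac{\Delta\,v_ev_\mu^*\,(t+c)}{(t+m_1^2)(t+m_2^2)(t+m_3^2)},\qquad
R_{\mu\tau}=\frac{\Delta\,v_\mu v_\tau^*}{(t+m_2^2)(t+m_3^2)}. \tag{7}
$$

Writing $t+c=(t+m_3^2)+\delta$ and integrating against $w$, we obtain

$$
F_{e\mu}=\Delta\,v_ev_\mu^*\,(p+\delta\,q),\qquad p=-F[m_1^2,m_2^2],\qquad q=F[m_1^2,m_2^2,m_3^2]. \tag{8}
$$

Square brackets denote divided differences. By the Hermite–Genocchi formula, a divided difference is an average of the corresponding derivative with a positive weight. Comparing $F$ with $1/z$, for which every $G_n$ equals 1, gives

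$$
p=\frac{G_2(\zeta)}{m_1^2m_2^2},\qquad q=\frac{G_3(\zeta')}{m_1^2m_2^2m_3^2}.
$$

Here $\zeta\in[m_2^2,m_1^2]$, and $\zeta'$ lies between the smallest and largest eigenvalues. Hence

$$
\boxed{\,F_{e\mu}=G_*\,(m_L^{-2})_{e\mu},\qquad
(m_L^{-2})_{e\mu}=\frac{\Delta\,v_ev_\mu^*}{m_1^2m_2^2}\left(1+\frac{\delta}{m_3^2}\right)} \tag{9}
$$

where $G_*=[m_3^2G_2(\zeta)+\delta\,G_3(\zeta')]/(m_3^2+\delta)$ is a weighted mean of $G_2$ and $G_3$. No expansion in $\Delta$ or in the mass splitting has been made.

### 3.2 $\tau\to\mu\gamma$

The second entry of Eq. (7) gives

$$
F_{\mu\tau}=-\Delta\,v_\mu v_\tau^*\,F[m_2^2,m_3^2]=\Delta\,v_\mu v_\tau^*\,\big[p+(m_1^2-m_3^2)\,q\big]. \tag{10}
$$

The branching fraction is Eq. (5) with $F_{e\mu}\to F_{\mu\tau}$, multiplied by $\mathrm{BF}(\tau\to\mu\nu\bar\nu)=0.174$.

### 3.3 $\mu N\to eN$

Conversion also receives photon-penguin, $Z$-penguin and box contributions. Together they form a second matrix function $F^V$. We use the rate formula of Ref. [2] for aluminum, with $Z_{\rm eff}=11.6$, form factor $0.64$ and capture rate $0.705\times10^6\ {\rm s}^{-1}$:

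$$
\mathrm{CR}({\rm Al})=3.8\times10^{-10}\ {\rm TeV}^4\,|F_{e\mu}+F^V_{e\mu}|^2. \tag{11}
$$

## 4 Results for SUSY models with non-universal scalar masses

We consider the parameter range

$$
0<\bar\mu<M_1,\quad \bar\mu\le\frac{M_2}{2},\quad 0.4\le\frac{M_1}{M_2}\le1,\quad 5\le\tan\beta\le60,\quad
\bar\mu^2\le m_{1,2,3}^2\le3000M_2^2. \tag{12}
$$

For unified gaugino masses, $M_2\ge750$ GeV and this range of $\tan\beta$, it contains the natural spectra with a higgsino as lightest sparticle and sleptons up to 40 TeV.

Appendix A proves three properties in this range:

- **(A)** $T_n>0$ for $n\le4$.
- **(B)** $|G_2|,|G_3|\le2.1\,(1+\tan\beta)$.
- **(C)** $G_2,G_3>0$ for all $z\ge M_2^2$, provided that

$$
\rho\tan\beta\ge7,\qquad \rho\equiv\frac{\bar\mu M_2}{M_2^2-\bar\mu^2}\ln\frac{M_2^2}{\bar\mu^2}. \tag{13}
$$

For $\bar\mu=M_2/4$, Eq. (13) means $\tan\beta\ge9.5$. At smaller $\tan\beta$ the parts $T_n$ and $B_n$ can cancel. This is the known destructive interference [15], and it occurs for both hierarchies.

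### 4.1 Results for branching fractions

**Dependence on the hierarchy.** Eq. (7) is analytic in $c$, so nothing singular happens at $c=m_1^2$. This conclusion needs none of our approximations, since any one-loop amplitude depends on the sleptons only through their resolvent.

Differentiating with $\partial R_{e\mu}/\partial c=-R_{e\tau}R_{\tau\mu}$ and using the same mean-value argument gives

$$
\frac{\partial}{\partial c}\,\frac{F_{e\mu}}{v_ev_\mu^*}=-\frac{\Delta^2|v_\tau|^2\,G_4(\zeta'')}{m_2^4m_3^4}, \tag{14}
$$

with $\zeta''$ between $m_2^2$ and $m_3^2$. By (A), at fixed $m_1$ and $\Delta$ the $\tan\beta$-enhanced amplitude is **strictly larger for the ISH than for the NSH**.

Ref. [7] attributes the small ISH rates to a cancellation between the two nearly degenerate sneutrinos. That cancellation is the GIM mechanism. It produces the factor $\Delta$ in Eq. (8) and operates equally for the NSH. An NSH does tend to have a larger rate, but only through the smooth factor $(m_1^2+X)^2/m_1^8$. We cannot determine the origin of the sharp transition found in the scan.

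**Upper bound.** Eqs. (5) and (9), together with (B), give for either hierarchy

$$
\mathrm{BF}(\mu\to e\gamma)\le6.0\times10^{-7}\ {\rm TeV}^4\,(1+\tan\beta)^2\,|(m_L^{-2})_{e\mu}|^2. \tag{15}
$$

**Lower bound.** Suppose that Eq. (13) holds and that all $m_i\ge M_2$. By (C), the minimum $G_{\min}$ of $G_2$ and $G_3$ between the extreme eigenvalues is positive. The two terms of Eq. (8) then add. Using Eq. (4) and $\Delta\ge\epsilon m_1^2$, we find

$$
|F_{e\mu}|\ge G_{\min}\,\epsilon\,|v_ev_\mu|\left(\frac1{m_1^2}+\frac{\epsilon|v_\tau|^2}{m_3^2}\right)\qquad\text{(ISH)}. \tag{16}
$$

For the NSH the bound holds with the first term alone.

The second term does not decrease with $m_1$. Since $F(z)\to0$ at large $z$, Eq. (8) gives, up to relative corrections of order $\epsilon$,

$$
\lim_{m_1\to\infty}F_{e\mu}=\epsilon^2\,v_ev_\mu^*|v_\tau|^2\,\frac{G_1(m_3^2)}{m_3^2}. \tag{17}
$$

Thus **heavy first and second generations do not switch off seesaw-induced $\mu\to e\gamma$**, even when the soft masses are exactly aligned at $m_{\rm GUT}$. The reason is Eq. (2): the $e\tau$ and $\mu\tau$ entries grow like $m_1^2$, so the light slepton keeps a fixed admixture of $e$ and $\mu$.

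A single mass insertion misses Eq. (17) entirely. Omitting the basis rotation would make the limiting rate 16 times too small. The limit itself is formal, because two-loop running restricts $m_1/m_3$ [16], but this term is already important at 20–40 TeV.

**The ratio of tau and muon decays.** Eqs. (8) and (10) give

$$
\frac{\mathrm{BF}(\tau\to\mu\gamma)}{\mathrm{BF}(\mu\to e\gamma)}=0.174\left|\frac{v_\tau}{v_e}\right|^2r^2,\qquad
r=\frac{p+(m_1^2-m_3^2)q}{p+\delta q}.
$$

Under the conditions of the lower bound, $p$, $q$ and $-F[m_2^2,m_3^2]$ are positive. For the NSH, $m_1^2-m_3^2\le0\le\delta$. For the ISH, Eq. (4) gives $\epsilon m_1^2|v_\tau|^2\le\delta\le m_1^2-m_3^2$. Therefore

$$
0<r\le1\quad\text{(NSH)},\qquad 1\le r\le\frac1{\epsilon|v_\tau|^2}\quad\text{(ISH)}. \tag{18}
$$

No sparticle mass appears in these bounds. The value $r=1$ is attained at $c=m_1^2$. The upper end is approached, up to relative order $\epsilon$, in the limit of Eq. (17).

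**Numerical examples.** We use the natural benchmark of Ref. [17], which has $\Delta_{\rm EW}=22$ and $m_h=124.7$ GeV. Its parameters are $m_0=5$ TeV, $m_{1/2}=1.2$ TeV, $A_0=-8$ TeV, $\bar\mu=250$ GeV and $\tan\beta=10$.

Accordingly we set $M_1=0.53$ TeV, $M_2=1$ TeV, $m_3=5$ TeV and $\epsilon=0.0175$. We take $X=140\ {\rm TeV}^2$, which corresponds to a typical natural value $m_{H_u}\simeq1.4\,m_0(3)$. Table 1 varies $m_1$ with these quantities held fixed.

| $m_1$ (TeV) | hierarchy | $G_2(m_1^2)$ | CKM-like | PMNS-like |
|---|---|---|---|---|
| 4 | NSH | 10.0 | $2.3\times10^{-16}$ | $2.4\times10^{-11}$ |
| 8 | ISH | 10.2 | $1.7\times10^{-18}$ | $1.5\times10^{-13}$ |
| 20 | ISH | 8.2 | $8\times10^{-21}$ | $6\times10^{-16}$ |
| 40 | ISH | 5.8 | $8\times10^{-22}$ | $3\times10^{-17}$ |
| $\infty$ | ISH | – | $2\times10^{-22}$ | $5\times10^{-18}$ |

*Table 1: $\mathrm{BF}(\mu\to e\gamma)$ from Eqs. (5), (8) and (17). At 40 TeV the term $\delta q$ raises the two rates by factors of about 10 and 4.*

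#### 4.1.1 Scenario #1: small CKM-like mixing

For the bounds we allow $\epsilon\le0.025$ and $|v_ev_\mu|\le3.6\times10^{-4}$. The Sherman–Morrison formula also gives

$$
|(m_L^{-2})_{e\mu}|=\frac{\Delta|v_ev_\mu|}{m_1^4}\left[1-\frac{\Delta(1-|v_\tau|^2)}{m_1^2}-\frac{\Delta|v_\tau|^2}{c}\right]^{-1}.
$$

For the NSH the bracket is at least $1-\Delta/m_1^2$. Every NSH spectrum in the range (12) with $X\le12.5\,m_1^2$ therefore obeys

$$
\mathrm{BF}(\mu\to e\gamma)\le7.9\times10^{-17}\,(1+\tan\beta)^2\left(\frac{4\ {\rm TeV}}{m_1}\right)^4. \tag{19}
$$

For $m_1\ge4$ TeV, this is below the limit $4.2\times10^{-13}$ used in Ref. [7] for all $\tan\beta\le60$. It is below the present MEG II limit for $\tan\beta\le42$.

Natural spectra satisfy these conditions. For example, lower $m_0(1,2)$ in the benchmark until $m_1=4$ TeV. This affects the stop sector only through small two-loop terms, and the condition on $X$ holds for any $m_{H_u}\le10.5$ TeV. Eq. (19) then gives $\mathrm{BF}<10^{-14}$, and the value in Table 1 is about 650 times below the MEG II limit. **Natural SUSY with an NSH is not excluded.**

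For the ISH, take $m_1\ge10$ TeV, $m_3\ge1$ TeV and $X\le2m_1^2$. Eqs. (4) and (9) give $|(m_L^{-2})_{e\mu}|\le2.3\times10^{-6}\ {\rm TeV}^{-2}$. Hence

$$
\mathrm{BF}(\mu\to e\gamma)\le3.2\times10^{-18}(1+\tan\beta)^2\le1.2\times10^{-14}, \tag{20}
$$

which is five times below the final MEG II sensitivity.

The NSH example also survives a different choice of basis. Suppose the third generation of soft masses is aligned with $v$ instead of $\tau$. Then $F_{e\mu}=v_ev_\mu^*[F(m_3^2)-F(m_1^2)]$, and the first row of Table 1 becomes $9\times10^{-16}$. Eq. (20), however, does rely on the alignment assumed in Sec. 2, since tree-level misalignment can give much larger ISH rates [13].

#### 4.1.2 Scenario #2: large PMNS-like mixing

Here the NSH point of Table 1 is excluded, in agreement with Ref. [7]. The relevant boundary is set by $m_1$ and not by the hierarchy. The benchmark satisfies Eq. (13), so the term $\delta q$ can only increase the rate. For these values of $\bar\mu$, $M_{1,2}$, $\tan\beta$ and $X$, the first term alone requires $m_1\gtrsim7.5$ TeV, whatever the value of $m_3\ge M_2$.

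For general masses, Eq. (17) becomes

$$
\mathrm{BF}(\mu\to e\gamma)\to2.9\times10^{-17}\,G_1^2(m_3^2)\left(\frac{\rm TeV}{m_3}\right)^4 .
$$

Eq. (18) allows the ratio of tau to muon rates to exceed its universal-model value of $3.5$ by a factor of up to $1.7\times10^4$. Even so, under the conditions of Eq. (18), MEG II implies

$$
\mathrm{BF}(\tau\to\mu\gamma)\le\frac{0.174\,\mathrm{BF}(\mu\to e\gamma)}{\epsilon^2|v_ev_\tau|^2}<9\times10^{-9}\left(\frac{0.0175}{\epsilon}\right)^2. \tag{21}
$$

This is almost five times stronger than the direct Belle limit.

### 4.2 $\mu\to e$ conversion in nuclei

Dipole dominance is not reliable for heavy sleptons [15], so we bound the remaining terms. For first-generation squarks no lighter than $m_1$, Appendix B proves

$$
|F^V_{e\mu}|\le(5+1.25\,\ell)\,|(m_L^{-2})_{e\mu}|,\qquad \ell=\ln(1+m_1^2/M_2^2). \tag{22}
$$

In the range (12) the prefactor is at most about 15. The CKM-like spectra of Eq. (20) then have $\mathrm{CR}({\rm Al})\le4.2\times10^{-17}$ even at $\tan\beta=60$. They are below the projected sensitivities of both MEG II and Mu2e.

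Now take the PMNS-like entry of Table 1 at $m_1=20$ TeV, the upper end of the range scanned in Ref. [7]. It has

$$
|F_{e\mu}|=6.5\times10^{-5}\ {\rm TeV}^{-2},\qquad |(m_L^{-2})_{e\mu}|=7.6\times10^{-6}\ {\rm TeV}^{-2}.
$$

Eqs. (11) and (22) give

$$
\mathrm{CR}({\rm Al})\le1.0\times10^{-17}. \tag{23}
$$

This is six times below the projected 90% CL sensitivity. It is also below the value $2.4\times10^{-17}$ adopted in Ref. [7], even after the gain of $1.6$ assumed there for titanium. Mu2e therefore cannot cover the PMNS-like scenario.

## 5 Summary and conclusions

We have solved the NUHM3 seesaw for one dominant neutrino Yukawa coupling. In the lepton mass basis, the slepton mass matrix is a rank-one perturbation of a diagonal matrix, with a strength that grows with the first-generation mass. The $\mu\to e\gamma$ amplitude then takes the form of Eq. (9) for any flavor direction and either hierarchy.

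This changes the status of the model. There is no sharp transition between the NSH and the ISH, and natural SUSY with an NSH and CKM-like mixing remains viable. The CKM-like ISH with heavy first generations obeys upper bounds below the reach of MEG II and Mu2e. Part of the PMNS-like scenario also escapes Mu2e.

Decoupling the first two generations leaves a nonzero rate set by the third. The hierarchy shows itself in the ratio of $\tau\to\mu\gamma$ to $\mu\to e\gamma$. Under the conditions of Eq. (18), this ratio lies below its universal-model value for the NSH and above it for the ISH.

The results hold to the accuracy stated in Sec. 3, and the lower bounds require Eq. (13). We have not treated $\mu\to3e$, a splitting between the first two generations, or several comparable neutrino Yukawa couplings. In the last case Eq. (2) still applies, but the two terms of the amplitude need not add.

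## Appendix

### A Loop functions

Define

$$
(P_n,\,Q_n,\,S_n)(x)=\int_0^\infty\frac{(u^2,\ u,\ u^3)\,du}{(1+u)^4(1+xu)^n},
$$

and set $C_n=2(P_n+S_n)$, $N_n=2(P_n+Q_n)$ and $H_n=C_n-N_n/2$. In closed form,

$$
C_1=\frac{-3+4x-x^2-2\ln x}{(1-x)^3},\qquad N_1=\frac{1-x^2+2x\ln x}{(1-x)^3}.
$$

Each of these families obeys the recursion $Y_{n+1}=Y_n+xY_n'/n$. Rescaling $u\to u/x$ before differentiating gives

$$
xC_n'=-6P_n,\qquad xN_n'=2P_n-4Q_n,\qquad -xH_n'=\psi_n\equiv7P_n-2Q_n .
$$

Let $U,V$ and $O$ be the chargino and neutralino mixing matrices. Write $t_W=\tan\theta_W$, with $t_W^2=0.3$, and $\tilde O_k=O_{k2}+t_WO_{k1}$. The standard one-loop result [2, 18] is

$$
zF=\sum_{\chi_k^\pm}\left[V_{k1}^2P_1-\frac{U_{k2}V_{k1}m_{\chi_k}}{\sqrt2m_W\cos\beta}C_1\right]
+\sum_{\chi_k^0}\left[-\frac{\tilde O_k^2}{2}Q_1+\frac{\tilde O_kO_{k3}m_{\chi_k}}{2m_W\cos\beta}N_1\right],
$$

where the functions have argument $m_{\chi_k}^2/z$.

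To first order in $m_W$, for any smooth function $h$,

$$
\sum_kU_{k2}V_{k1}m_{\chi_k}h(m_{\chi_k}^2)=\sqrt2\,m_W\cos\beta\,\Big\{h(M_2^2)+(\bar\mu^2+\bar\mu M_2\tan\beta)\,h[M_2^2,\bar\mu^2]\Big\}.
$$

The sum with $O_{k2}O_{k3}$ is the same without the $\sqrt2$. The sum with $O_{k1}O_{k3}$ follows from that one by $M_2\to M_1$ and a factor $-t_W$.

Put $x_i=M_i^2/z$, $x_\mu=\bar\mu^2/z$ and $\kappa_i=(\bar\mu^2+\bar\mu M_i\tan\beta)/(M_i^2-\bar\mu^2)$. Each derivative in Eq. (6) raises the index $n$ by one, so

$$
T_n=\kappa_2\int_{x_\mu}^{x_2}\psi_n\frac{dx}{x}+t_W^2\kappa_1\int_{x_\mu}^{x_1}(2Q_n-P_n)\frac{dx}{x}, \tag{24}
$$

$$
B_n=\big(2S_n-\tfrac12Q_n\big)(x_2)+t_W^2\big(P_n+\tfrac32Q_n\big)(x_1). \tag{25}
$$

We use one elementary fact repeatedly. Suppose an integrand changes sign once, from negative to positive, and has a non-negative integral. Then its integral is positive after multiplication by a positive, strictly increasing factor. For $x<x'$, the ratio $[(1+x'u)/(1+xu)]^n$ is such a factor.

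**Proof of (A).** The function $(2u-u^2)/(1+u)^4$ is the derivative of $u^2/(1+u)^3$. Its integral vanishes, and its positive part integrates to $4/27$. Multiplying by the decreasing factor $(1+xu)^{-n}$ gives

$$
0\le2Q_n-P_n\le\tfrac4{27}. \tag{26}
$$

The bino term of $T_n$ is therefore non-negative.

The elementary fact shows that $\psi_n$ changes sign at most once as $x$ grows, from positive to negative. At $x=1$ the integrals are beta functions:

$$
\psi_n(1)=\frac{(12-2n)\,n!}{(n+3)!},\qquad H_n(1)=\frac{(4-n)(n-1)!}{(n+2)!}.
$$

For $n\le4$, it follows that $H_n$ is non-negative and decreasing on $(0,1]$. It continues to decrease until $\psi_n$ changes sign. Beyond that point it rises to $H_n(\infty)=0$, and so is negative there. Since $x_\mu\le1$ and $x_\mu<x_2$, the wino term $\kappa_2[H_n(x_\mu)-H_n(x_2)]$ is positive.

**Proof of (B).** We have $P_n\le1/3$ and $Q_n\le1/6$, and Eq. (26) gives $\psi_n\le6P_n\le2$. The logarithmic mean exceeds the geometric mean, so $\kappa_i\ln(M_i^2/\bar\mu^2)\le1+\tan\beta$. Hence

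$$
0<T_n\le\big(2+\tfrac4{27}t_W^2\big)(1+\tan\beta).
$$

For $n\ge2$, Eq. (25) gives

$$
-\tfrac1{12}\le B_n\le\bar B\equiv2S_2(x_2)+\tfrac7{12}t_W^2 .
$$

The function $\bar B$ increases with $z$ and is below $10.6$ at $z=3000M_2^2$. For $\tan\beta\ge5$, these inequalities give (B).

**Proof of (C).** The recursion gives

$$
-\frac{x\psi_n'}{n}=\psi_n-\psi_{n+1}=x\int_0^\infty\frac{(7u^3-2u^2)\,du}{(1+u)^4(1+xu)^{n+1}} .
$$

At $x=1$ this equals $(38-4n)\,n!/(n+4)!$, which is positive for $n=2,3$. By the elementary fact it is positive for all $x\le1$. Thus $\psi_2\ge\psi_3$ on $(0,1]$, and both functions decrease there.

Since $x_\mu\le x_2/4$, Eq. (24) implies for $n=2,3$ and $z\ge M_2^2$ that

$$
G_n\ge\rho\tan\beta\;\bar\psi-\bar B,\qquad \bar\psi=\frac{H_3(x_2/4)-H_3(x_2)}{\ln4}. \tag{27}
$$

Both $\bar\psi$ and $\bar B$ increase with $z$. On any interval it is therefore enough to take $\bar\psi$ at the left end and $\bar B$ at the right end. The closed forms give:

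| $z/M_2^2$ | $\bar\psi$ at least | $\bar B$ at most | $\bar B/\bar\psi$ at most |
|---|---|---|---|
| 1 to 4 | 0.16 | 0.68 | 4.3 |
| 4 to 64 | 0.58 | 3.52 | 6.1 |
| 64 to 3000 | 1.61 | 10.56 | 6.6 |

All three ratios are below 7, which proves (C). Eq. (27) also supplies an explicit lower bound on $G_{\min}$.

### B Non-dipole conversion amplitudes

Aluminum has $Z=13$, weak charge $Q_W=-13.0$, and valence quark numbers $n_u=40$ and $n_d=41$. With $s_W^2=0.231$, the weight of $F^V$ is

$$
w_V=2w_\gamma+\frac{Q_W}{2Zs_W^2}w_Z+\frac{2}{Zs_W^2}w_{\rm box}\simeq2w_\gamma-2.166\,w_Z+0.666\,w_{\rm box}.
$$

Write $D_i=t+M_i^2$ and $D_\mu=t+\bar\mu^2$. The photon penguin and boxes of Ref. [2] become

$$
w_\gamma=\frac{2t^2(2t+3M_2^2)+M_2^6}{12D_2^4}+\frac{t_W^2M_1^6}{12D_1^4},
$$

$$
w_{\rm box}=\frac{t\,(n_dt-2n_uM_2^2)}{8D_2^2(t+m_{\tilde q_L}^2)}
+\sum_{q=u_{L,R},\,d_{L,R}}\pm\,n_q\,\frac{t\,(ta_q^2-2b_q^2)}{8(t+m_{\tilde q}^2)}.
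$$

The upper sign applies to left-handed quarks. The coefficients are $a_q=T_3/D_2+Yt_W^2/D_1$ and $b_q=T_3M_2/D_2+Yt_W^2M_1/D_1$, with $Y=Q-T_3$.

For the $Z$ penguin, a constant $Z$ field can be removed by momentum shifts from every line except the higgsino. The weak isospin of the higgsino differs by $1/2$ from that of the gaugino with which it mixes. The charged wino–higgsino propagator next to the lepton vertex is

$$
\frac{\sqrt2m_W\big[(k^2c_\beta+\bar\mu M_2s_\beta)P_R+(\bar\mu c_\beta+M_2s_\beta)\,k\!\!\!/\,P_L\big]}{(k^2-M_2^2)(k^2-\bar\mu^2)},
$$

where $c_\beta=\cos\beta$ and $s_\beta=\sin\beta$. Insert $\gamma^\nu$ between this and its conjugate. Then use $k\!\!\!/\gamma^\nu k\!\!\!/\to-k^2\gamma^\nu/2$ and $k^2=-t$.

The neutral gauginos carry one quarter of the charged coupling factor. For them both orientations of the higgsino line contribute, with opposite signs and $c_\beta\leftrightarrow s_\beta$. The sum is

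$$
w_Z=\frac{t\big[(tc_\beta-\bar\mu M_2s_\beta)^2+\frac t2(\bar\mu c_\beta+M_2s_\beta)^2\big]}{D_2^2D_\mu^2}
+\frac{\cos2\beta}{4}\,\frac{t\big[t(t+\frac12\bar\mu^2)a^2-(\bar\mu^2+\frac t2)b^2\big]}{D_\mu^2},
$$

with $a=1/D_2-t_W^2/D_1$ and $b=M_2/D_2-t_W^2M_1/D_1$. The chargino term agrees with Ref. [2]. The neutralino term is half of what the formula printed there gives. Our normalization yields the large-$t$ wino combination $5c_\beta^2-s_\beta^2$, as $SU(2)_L$ invariance requires.

Eqs. (4) and (7) imply

$$
0<\frac{R_{e\mu}(t)}{R_{e\mu}(0)}\le k(t)\equiv\frac{m_1^4}{(t+m_1^2)^2}.
$$

It therefore suffices to integrate the positive and negative parts of $w_V$ against $k$. Since $k\le1$ and $\int k\,dt=m_1^2$, we have $\int k\,dt/D_2\le\ell$. The four contributions are bounded as follows.

- **Photon.** The weight is positive and its wino part is at most $1/(3D_2)$. The integral is at most $\ell/3+t_W^2/36$.
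- **$Z$, chargino.** The weight is positive. Its bracket is at most $(tc_\beta^2+M_2^2s_\beta^2)D_\mu$, so the integral is at most $1+c_\beta^2\ell$.
- **$Z$, neutralino.** For $0.4\le M_1/M_2\le1$ we have $|a|\le1/D_2$ and $|b|\le M_2/D_2$. The weight is at most $1/(4D_2)$ in magnitude, so the integral is at most $\ell/4$.
- **Boxes.** We have $|t(ta_q^2-2b_q^2)|\le(|T_3|+|Y|t_W^2)^2$. Summing over quarks gives $|w_{\rm box}|\le8.5/(t+m_1^2)$, so the integral is at most $4.25$.

The positive part of $w_V$ thus contributes at most $2.9+1.22\,\ell$. For $\tan\beta\ge5$, the negative part contributes at most $5+0.64\,\ell$. This proves Eq. (22).
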